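\documentclass[a4paper]{amsart}
\usepackage{mathtools,amssymb,hyperref}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\FF}{\mathbb{F}}
\newcommand{\KK}{\mathbb{K}}
\newcommand{\PP}{\mathbb{CP}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\fa}{\mathfrak{a}}
\newcommand{\ft}{\mathfrak{t}}
\newcommand{\tK}{\widetilde{K}}
\newcommand{\pt}{\mathrm{pt}}
\DeclareMathOperator{\Gr}{Gr}
\DeclareMathOperator{\Inv}{Inv}
\DeclareMathOperator{\ord}{ord}
\DeclareMathOperator{\ch}{ch}
\DeclareMathOperator{\PU}{PU}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\title[Toric topology of flag varieties]{Toric topology of flag varieties and the $K$-theory of their orbit spaces}
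\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\begin{abstract}
We determine the integral $K$-theory of the orbit space of a maximal compact torus acting on any Grassmannian or partial flag variety in $\CC^n$. The reduced $K$-theory is free and lies in a single degree. For $\Gr(2,\CC^5)$ this is equivalent to S\"u\ss's computation of the integral homology. The result holds in every Lie type once the bad primes are inverted.
\end{abstract}
\maketitle

\section{Introduction}
Let $G$ be a compact connected simple Lie group with trivial centre, $T$ a maximal torus of dimension $r$, and $W$ the Weyl group. A set $J$ of simple roots determines a Levi subgroup $G_J\supset T$ and a flag variety $X=G/G_J$. For $G=\PU(n)$ these are the Grassmannians and partial flag varieties in $\CC^n$. In that case $r=n-1$ and $X/T$ is the orbit space of the diagonal unitary matrices.

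Such orbit spaces are basic examples in toric topology. S\"u\ss\ \cite{Su} showed that the non-trivial reduced homology groups of $\Gr(2,\CC^5)/T$ are $\ZZ/2\ZZ$ in degree $5$ and $\ZZ$ in degree $8$. Our aim is to show that this is one case of an integral statement about all flag varieties in $\CC^n$. That statement is naturally made in complex $K$-theory, where the torsion disappears.

Let $W^J$ be the set of minimal coset representatives and $\Inv(w)=\{\alpha>0\mid w^{-1}\alpha<0\}$. We put
\[
b(X)=(-1)^r\sum_{1\neq w\in W^J}\ \sum_{F}(-1)^{|F|},
\]
where $F$ runs through the linearly independent subsets of $\Inv(w)$, including the empty one. Let $\Lambda$ be obtained from $\ZZ$ by inverting the bad primes of $G$. Thus $\Lambda=\ZZ$ in type $A$, $\Lambda=\ZZ[1/2]$ in types $B,C,D$, $\Lambda=\ZZ[1/6]$ in types $G_2,F_4,E_6,E_7$, and $\Lambda=\ZZ[1/30]$ in type $E_8$.

\begin{theorem}\label{thm:main}
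For every flag variety $X=G/G_J$ we have
\[
\tK^i(X/T)\otimes\Lambda\cong
\begin{cases}
\Lambda^{b(X)} & i\equiv r \pmod 2,\\
0 & i\not\equiv r\pmod 2.
\end{cases}
\]
In particular, if $X$ is a Grassmannian or a partial flag variety in $\CC^n$, then $\tK^{n}(X/T)=0$ and $\tK^{n-1}(X/T)$ is free abelian of rank $b(X)$. In this case
\[
\tK^{n-1}(X/T)\cong K^0_T(X)\Big/\sum_{\emptyset\neq I\subsetneq\{1,\dots,n\}}K_I(X),
\]
where $K_I(X)$ consists of the classes whose restrictions to the fixed points involve only monomials $t_1^{a_1}\cdots t_n^{a_n}$ with $\sum_{i\in I}a_i\geq0$.
\end{theorem}

For example, $b(X)$ equals $1$ for $\Gr(2,\CC^5)$, $23$ for $\Gr(3,\CC^6)$ and $11$ for the complete flags in $\CC^4$. In the first case we recover the theorem of \cite{Su}.

\begin{corollary}\label{cor:suess}
The non-trivial homology groups of $\Gr(2,\CC^5)/T$ are $H_0\cong H_8\cong\ZZ$ and $H_5\cong\ZZ/2\ZZ$.
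\end{corollary}

Its proof shows that for $\Gr(2,\CC^5)$ the corollary and the freeness statement of the theorem are equivalent.

\begin{remark}
Buchstaber and Terzi\'c \cite{BT} found the homology of $\Gr(2,\CC^5)/T$ independently, together with its homotopy type. A recent proof is given in \cite{Gh}, and the mod $2$ homology of $\Gr(2,\CC^6)/T$ is studied in \cite{IT}. By Hausmann and Knutson \cite{HK}, $\Gr(2,\CC^n)/T$ is the space of closed $n$-gons in $\RR^3$ of fixed perimeter up to rotation. This is one of Kendall's shape spaces, whose integral homology is computed in \cite{KBCL}. We know of no earlier computation of the integral $K$-groups for general Grassmannians or flag varieties.
\end{remark}

\begin{remark}
We leave two questions open. We do not determine the torsion in the ordinary homology of $X/T$ in general. Outside type $A$ we do not know whether the bad primes have to be inverted.
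\end{remark}

The proof regards $K_T(X)$ as a sheaf on the algebraic torus, as in \cite{Ro}, and extends it to the toric variety of the Weyl fan by bounding the weights along the boundary. Such bounds are familiar from the rigidity argument of Atiyah and Hirzebruch \cite{AH}. Section~\ref{sec:fan} contains the convex geometry and Section~\ref{sec:flag} recalls Schubert cells and Demazure operators. In Section~\ref{sec:cone} we construct the extension and compare its cohomology with the $K$-theory of orbit spaces, treating single cells by the deletion--contraction method of Hughes and Swartz \cite{HS}. In Section~\ref{sec:groups} the Demazure operators are used to show that the intermediate cohomology vanishes. Section~\ref{sec:gr25} returns to $\Gr(2,\CC^5)$.

\section{Zonotopes and the Weyl fan}\label{sec:fan}
The character lattice $M$ of $T$ is the root lattice. The root hyperplanes cut $\ft=\operatorname{Hom}(M,\RR)$ into a complete simplicial fan $\Sigma$. Fix a polytope $P$ with normal fan $\Sigma$, orient its faces, and write $P_\sigma$ for the face belonging to $\sigma\in\Sigma$. Then $\dim P_\sigma=r-\dim\sigma$, and $P_\sigma\subset P_{\sigma'}$ if and only if $\sigma'\subset\sigma$.

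Consider abelian groups $E_\sigma$ with $E_\sigma\subset E_{\sigma'}$ for $\sigma'\subset\sigma$. The \emph{complex of the family} $(E_\sigma)$ has $\bigoplus_{\dim P_\sigma=s}E_\sigma$ in degree $s$. Its differential is the sum of the inclusions, multiplied by the incidence signs of $P$.

We call a subgroup $A\subset T$ \emph{admissible} if it is an intersection of kernels of roots, allowing $A=T$. We write $A^0$ for its identity component, $\fa\subset\ft$ for its Lie algebra and $\hat A$ for its character group. Note that $\sigma\cap\fa$ is a face of $\sigma$.

Let $m$ be the least common multiple of the orders $|A/A^0|$ for admissible $A$. Its prime divisors are the bad primes \cite[I.4.3--4.4]{SS}, so $\Lambda=\ZZ[1/m]$. In type $A$ all admissible subgroups are connected and $m=1$.

Let $S_\sigma\subset M$ be the set of characters that are non-negative on $\sigma$. Let $R_\sigma(A)\subset R(A)=\ZZ[\hat A]$ be spanned by the $e^\chi$ with $\chi\geq0$ on $\sigma\cap\fa$, and put $R_\sigma=R_\sigma(T)$.

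\begin{lemma}\label{lem:ring}
\begin{enumerate}
\item Let $A$ be admissible. The restrictions to $A$ of the elements of $S_\sigma$ are exactly the characters that are non-negative on $\sigma\cap\fa$.
\item If $c\in R(T)$, $0\neq\gamma\in M$ and $(1-e^\gamma)c\in R_\sigma$, then $c\in R_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) Let $\nu$ be the sum of the roots that are trivial on $A$ and non-negative on $\sigma$. Every root has constant sign on $\sigma$, so $\nu$ vanishes on $\sigma$ exactly along $\sigma\cap\fa$. If $\chi\in\hat A$ is non-negative on $\sigma\cap\fa$, any lift of $\chi$ to $M$ lands in $S_\sigma$ after adding a large multiple of $\nu$. The converse is clear.

(2) For $v\in\sigma$ let $\ord_v(c)$ be the least value at $v$ of an exponent of $c$. This is additive on products, and $\ord_v(1-e^\gamma)\leq0$. Hence $\ord_v(c)\geq0$.
\end{proof}

The next lemma is an integral form of a special case of Batyrev--Borisov vanishing, see \cite[Theorem~9.2.7]{CLS}.

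\begin{lemma}\label{lem:zonotope}
Let $A$ be admissible and let $\gamma_1,\dots,\gamma_k$ be roots. Consider the zonotope $\Pi=\sum_i[0,-\gamma_i]\subset\fa^*$ and the function $h(v)=\max_{z\in\Pi}z(v)$ on $\fa$. For $\chi\in\hat A$ put $E_\sigma=\ZZ$ if $\chi\geq h$ on $\sigma\cap\fa$, and $E_\sigma=0$ otherwise. If $\chi|_\fa$ lies in the relative interior of $\Pi$, the complex of $(E_\sigma)$ has cohomology $\ZZ$, concentrated in degree $\dim\Pi$. Otherwise it is acyclic.
\end{lemma}
\begin{proof}
The function $g=\chi-h$ is linear on every cone of $\Sigma$ in $\fa$. Hence our complex is the cellular cochain complex of $(P,Q)$, where $Q$ is the union of the facets belonging to the rays in $\fa$ on which $g$ is negative. The nerve of this cover of $Q$ is the full subcomplex on these rays of the triangulated unit sphere of $\fa$. It is a deformation retract of $\{g<0\}=\fa\setminus C$, where $C$ is the cone dual to $\chi-\Pi$.

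If $C$ is not a linear subspace, pick $v\in C$ with $-v\notin C$. Then $\fa\setminus C$ is star-shaped about $-v$, and so $H^*(P,Q)=0$. The cone $C$ is a linear subspace exactly when $\chi|_\fa$ lies in the relative interior of $\Pi$. Its codimension is then $\dim\Pi$, and $Q$ has the homotopy type of a sphere of dimension $\dim\Pi-1$.
\end{proof}

\section{The geometry of flag varieties}\label{sec:flag}
Here we recall standard facts, for which we refer to \cite{De,KK}. Let $\alpha_1,\dots,\alpha_r$ be the simple roots, and let $\CC_\gamma$ be the representation with character $\gamma$.

The Schubert cell of $w\in W^J$ in $X=G/G_J$ is equivariantly homeomorphic to $V_w=\bigoplus_{\gamma\in\Inv(w)}\CC_\gamma$. For a reduced word $w=s_{i_1}\cdots s_{i_k}$ the elements of $\Inv(w)$ are the roots $s_{i_1}\cdots s_{i_{j-1}}\alpha_{i_j}$. Hence $\Inv(w)$ has the same span as the simple roots occurring in the word. Let $X_s$ be the union of the cells for which this span has dimension at most $s$. By the subword property we obtain a filtration by closed subspaces
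\begin{equation}\label{eq:filtration}
\pt=X_0\subset X_1\subset\dots\subset X_r=X.
\end{equation}

Restriction to the fixed points embeds $K^0_T(G/T)$ into the ring of functions $W\to R(T)$. The right action of $W$ on $G/T$ commutes with $T$ and induces the action $(uf)(w)=f(wu)$. A root $\beta$ defines the line bundle $L_\beta=G\times_T\CC_\beta$, whose class $\ell_\beta$ satisfies $\ell_\beta(w)=e^{w\beta}$.

For a simple root $\beta$, pushing forward and pulling back along the $\PP^1$-bundle $G/T\to G/G_{\{\beta\}}$ gives the \emph{Demazure operator} $D_\beta$ on $K^0_T(G/T)$. It is characterised by
\begin{equation}\label{eq:demazure}
(1-\ell_\beta^{-1})(f-D_\beta f)=f-s_\beta f.
\end{equation}
Conjugating by $W$ gives operators $D_\beta$ satisfying \eqref{eq:demazure} for all roots, with $uD_\beta u^{-1}=D_{u\beta}$.

Let $D_J$ be the composition of the simple Demazure operators along a reduced word for the longest element of the Weyl group of $G_J$. It equals push-forward followed by pull-back along $G/T\to G/G_J$. In particular, it is a projector onto the subring $K^0_T(G/G_J)$. If $J$ consists of all simple roots, this is the subring $R(T)$ of constant functions.

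\section{The $K$-theory with weights in a cone}\label{sec:cone}
From here on $K$-theory has compact supports and is $\ZZ/2\ZZ$-graded. For a $C^*$-algebra $B$ we write $K^i(B)=K_{-i}(B)$. We use the standard properties of this functor from \cite{Bl}.

For $S\subset M$ let $\cH_S$ be the Hilbert space sum of countably many copies of each $\CC_\chi$ with $\chi\in S$. For a locally compact $T$-space $Z$ let
\[
B_S(Z)=C_0(Z,\KK(\cH_S))^T
\]
be the algebra of equivariant functions with values in the compact operators. We put $K^i_S(Z)=K^i(B_S(Z))$. These groups are invariant under proper equivariant homotopies. A closed invariant subspace gives a short exact sequence of algebras, by extending functions and averaging, and hence a long exact sequence of $K$-groups.

An inclusion $S\subset S'$ gives $B_S\subset B_{S'}$. At the two extremes we have
\[
K_{\{0\}}^*(Z)=K^*(Z/T),\qquad K_M^*(Z)=K^*_T(Z),
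\]
the latter by the Green--Julg theorem. For $S=S_\sigma$ we write $B_\sigma$ and $K_\sigma$.

By a \emph{cell} we mean a space $Z=T\times_AV$, where $A$ is admissible and $V=\CC_{\gamma_1}\oplus\dots\oplus\CC_{\gamma_k}$ for some roots $\gamma_i$. Its \emph{rank} is the dimension of the span of the $\gamma_i$ in $\fa^*$. We have $K^1_T(Z)=0$ and $K^0_T(Z)=R(A)\tau_V$. Here $\tau_V=\prod_i\tau_{\gamma_i}$, and $\tau_\gamma$ is the Thom class of $\CC_\gamma$ that restricts to $1-e^\gamma$ at the origin.

As real representations $\CC_\gamma$ and $\CC_{-\gamma}$ agree, and $\tau_{-\gamma}=-e^{-\gamma}\tau_\gamma$. Let $\tau_{V,\sigma}$ be the Thom class obtained by choosing the signs such that all $\gamma_i$ lie in $S_\sigma$.

We will argue by induction on $\dim V$. If the cell $Z$ has rank $\rho>0$, write $V=V'\oplus\CC_\gamma$ with $\gamma$ non-zero on $\fa$, and set
\begin{equation}\label{eq:deletion}
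Z'=T\times_AV',\qquad Z''=T\times_{A'}V',\qquad A'=A\cap\ker\gamma.
\end{equation}
Replacing $\CC_\gamma$ by its closed unit disc gives a space $\bar Z$ that is properly homotopy equivalent to $Z'$. It contains $Z$ as an open subset with complement $Z''$. The cell $Z''$ has rank $\rho-1$. The cell $Z'$ has rank $\rho$ if $\gamma$ lies in the span of the other weights in $\fa^*$, and rank $\rho-1$ otherwise.

\begin{lemma}\label{lem:cell}
For a cell $Z=T\times_AV$ we have $K^1_\sigma(Z)=0$, and the map $K^0_\sigma(Z)\to K_T^0(Z)$ is injective with image $R_\sigma(A)\tau_{V,\sigma}$.
\end{lemma}
\begin{proof}
If the rank is $0$, then $A^0$ acts trivially on $V$. The algebra $B_M(Z)=C_0(V,\KK(\cH_M))^A$ then splits into summands indexed by the characters of $A^0$, and so does $B_\sigma(Z)$. By Lemma~\ref{lem:ring}(1), the algebra $B_\sigma(Z)$ is a full corner in the summands whose character is non-negative on $\sigma\cap\fa$, and it is zero in the others. This proves the claim.

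Otherwise we use \eqref{eq:deletion} and assume $\gamma\in S_\sigma$. By induction, $K_\sigma^*(Z')\to K_\sigma^*(Z'')$ is the restriction map
\[
R_\sigma(A)\tau_{V',\sigma}\longrightarrow R_\sigma(A')\tau_{V',\sigma}.
\]
It is surjective by Lemma~\ref{lem:ring}(1). Two characters of $A$ with the same restriction to $A'$ can be written as $\chi$ and $\chi+j\gamma$ with $j\geq0$. Hence the kernel is $(1-e^\gamma)R_\sigma(A)\tau_{V',\sigma}$.

By the long exact sequence, $K^1_\sigma(Z)=0$ and $K^0_\sigma(Z)$ is this kernel. Finally, the map $K^0_T(Z)\to K^0_T(Z')$ is injective and sends $\tau_{V,\sigma}$ to $(1-e^\gamma)\tau_{V',\sigma}$.
\end{proof}

We call $Z$ \emph{cellular} if it has a finite filtration by closed invariant subspaces whose successive differences are cells. We call it \emph{paved} if all these cells have $A=T$. For cellular $Z$, Lemma~\ref{lem:cell} and induction give $K^1_\sigma(Z)=0$ and $K_\sigma^0(Z)\subset K^0_T(Z)$.

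Let $\cC(Z)$ be the complex of the family $(K^0_\sigma(Z))$. It consists of free abelian groups. If $Z_1\subset Z$ is a closed invariant subspace, and $Z$, $Z_1$ and $U=Z\setminus Z_1$ are cellular, we have an exact sequence
\begin{equation}\label{eq:ses}
0\to\cC(U)\to\cC(Z)\to\cC(Z_1)\to0.
\end{equation}

\begin{lemma}\label{lem:complex}
\begin{enumerate}
\item For a cell $Z=T\times_AV$, the complex $\cC(Z)$ is the direct sum over $\chi\in\hat A$ of the complexes of Lemma~\ref{lem:zonotope}, the summand for $\chi$ being spanned by $e^\chi\tau_V$. In particular, its cohomology is free, finitely generated and concentrated in the degree given by the rank of $Z$.
\item For paved $Z$, the group $K^0_\sigma(Z)$ consists of the classes in $K^0_T(Z)$ whose values at all fixed points lie in $R_\sigma$.
\end{enumerate}
\end{lemma}
\begin{proof}
(1) By Lemma~\ref{lem:cell}, $e^\chi\tau_V$ lies in $K_\sigma^0(Z)$ if and only if
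\[
\chi(v)\geq\sum_i\max(0,-\gamma_i(v))=h(v)\qquad\text{for all }v\in\sigma\cap\fa.
\]

(2) One inclusion follows from naturality. Conversely, let $f$ have values in $R_\sigma$, and let $V\subset Z$ be the last cell of the filtration. By induction and \eqref{eq:ses} we may subtract an element of $K^0_\sigma(Z)$ and assume $f=c\,\tau_{V,\sigma}$ with $c\in R(T)$. The value of $f$ at the origin of $V$ is $c\prod_i(1-e^{\pm\gamma_i})$. Now Lemma~\ref{lem:ring}(2) gives $c\in R_\sigma$.
\end{proof}

Let $\psi$ be the $m$-th Adams operation on $K^0_T$. On a cell we have
\begin{equation}\label{eq:adams}
\psi(e^\chi\tau_V)=e^{m\chi}\prod_i\bigl(1+e^{\gamma_i}+\dots+e^{(m-1)\gamma_i}\bigr)\,\tau_V,
\end{equation}
and likewise for $\tau_{V,\sigma}$ with the adjusted signs. Hence $\psi$ preserves $K^0_\sigma$ for cells and for the spaces $\bar Z$. By Lemma~\ref{lem:complex}(2) it does so for paved spaces, too. For these spaces we define
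\[
\cC_\infty(Z)=\varinjlim\bigl(\cC(Z)\otimes\Lambda\xrightarrow{\psi}\cC(Z)\otimes\Lambda\xrightarrow{\psi}\cdots\bigr),
\qquad H^s_\infty(Z)=H^s(\cC_\infty(Z)).
\]
The limit serves to remove the contribution of disconnected stabilisers. In type $A$ we simply have $\cC_\infty=\cC$.

To compare $\cC(Z)$ with the orbit space, consider the algebra
\[
\cA(Z)=\{f\colon P\to B_M(Z)\text{ continuous}\mid f(P_\sigma)\subset B_\sigma(Z)\text{ for all }\sigma\}.
\]
The skeleta of $P$ define a finite filtration of $\cA(Z)$ by ideals. Let $\cA_{a,b}(Z)$ be the subquotient belonging to the open faces of dimensions $a,\dots,b$. Then
\[
\cA_{s,s}(Z)=\bigoplus_{\dim P_\sigma=s}C_0(P_\sigma^\circ)\otimes B_\sigma(Z).
\]
In particular, a closed invariant subspace of $Z$ gives short exact sequences for all $\cA_{a,b}$.

For cellular $Z$ we have $K^s(\cA_{s,s}(Z))=\cC^s(Z)$ and $K^{s+1}(\cA_{s,s}(Z))=0$. So the spectral sequence of the filtration has first page $\cC(Z)$. Call $Z$ \emph{pure of rank $s$} if all its cells have rank $s$. In this case Lemma~\ref{lem:complex}(1) and \eqref{eq:ses} show that $\cC(Z)$ has cohomology only in degree $s$. Thus $K^s(\cA(Z))=H^s(\cC(Z))$.

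Constant functions on $P$ give an inclusion $B_{\{0\}}(Z)\subset\cA(Z)$. For $Z$ pure of rank $s$ we obtain a natural homomorphism
\[
\kappa\colon K^s(Z/T)\to H^s(\cC(Z)).
\]

\begin{lemma}\label{lem:boundary}
In the situation of \eqref{eq:ses}, let $Z_1$ be pure of rank $s$ and $U$ pure of rank $s+1$. Then $\kappa$ takes the boundary map $K^s(Z_1/T)\to K^{s+1}(U/T)$ to the connecting homomorphism of \eqref{eq:ses}.
\end{lemma}
\begin{proof}
It suffices to identify the boundary map $\partial\colon K^s(\cA(Z_1))\to K^{s+1}(\cA(U))$. A class in the source lifts to some $x\in K^s(\cA_{s,r}(Z_1))$. The restriction $c\in\cC^s(Z_1)$ of $x$ is a cocycle representing it. Choose a lift $\tilde c\in\cC^s(Z)$.

The quotient of $\cA_{s,s+1}(Z)$ by the ideal $\cA_{s+1,s+1}(U)$ is the fibre product of $\cA_{s,s+1}(Z_1)$ and $\cA_{s,s}(Z)$ over $\cA_{s,s}(Z_1)$. By the Mayer--Vietoris sequence, $x$ and $\tilde c$ glue to a class on this quotient. Let $y\in\cC^{s+1}(U)$ be its boundary.

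By naturality, $y$ maps to $d\tilde c$ in $\cC^{s+1}(Z)$, so $y$ represents the image of $[c]$ under the connecting homomorphism. Again by naturality, $y$ maps to the restriction of $\partial x$ in
\[
K^{s+1}(\cA_{s,s+1}(U))=\cC^{s+1}(U)/d\,\cC^s(U).
\]
So $y$ represents $\partial x$ as well.
\end{proof}

\begin{proposition}\label{prop:compare}
Let $Z$ be a cell or a paved space, and assume that it is pure of rank $s$. Then $K^{s+1}(Z/T)\otimes\Lambda=0$, and $\kappa$ induces an isomorphism
\[
K^s(Z/T)\otimes\Lambda\cong H^s_\infty(Z)
\]
of finitely generated free $\Lambda$-modules. For a cell their rank is $(-1)^s\sum_F(-1)^{|F|}$, where $F$ runs through the subfamilies of the weights that are linearly independent in $\fa^*$.
\end{proposition}
\begin{proof}
By the five lemma it suffices to treat a cell $Z=T\times_AV$. We suppress the tensor products with $\Lambda$.

Let $s=0$. Then $Z/T$ is the quotient of $V$ by the finite group $A/A^0$, whose order is invertible in $\Lambda$. So the pull-back $K^*(Z/T)\to K^*(V)$ is an isomorphism, because the same holds in cohomology.

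By Lemma~\ref{lem:complex}(1), $H^0(\cC(Z))$ is spanned by the $e^\chi\tau_V$ with $\chi$ of finite order. The map to $K^0(V)$ that forgets the action is surjective, and its kernel is spanned by the $(e^\chi-1)\tau_V$. The operation $\psi$ kills this kernel and acts on $K^0(V)$ by a power of $m$. Hence $H^0_\infty(Z)\cong K^0(V)$. The composition of $\kappa$ with the forgetful map is the pull-back, and the claim follows.

For $s>0$ we use \eqref{eq:deletion} and induction. Suppose first that $Z'$ has rank $s$. Then $K^{s+1}(Z/T)=0$, and there is an exact sequence
\[
0\to K^{s-1}(Z''/T)\to K^s(Z/T)\to K^s(Z'/T)\to0.
\]
By Lemma~\ref{lem:boundary}, $\kappa$ maps it to the corresponding exact sequence for $H_\infty$. Now the five lemma applies.

If $Z'$ has rank $s-1$, some circle in $A$ acts trivially on $V'$ and non-trivially on $\CC_\gamma$. Then $Z/T\cong Z'/T\times[0,\infty)$ has trivial $K$-theory. So $K^{s-1}(Z'/T)\to K^{s-1}(Z''/T)$ is an isomorphism. By induction the same holds for $H_\infty^{s-1}$, and therefore $H^s_\infty(Z)=0$.

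Finally, the Euler characteristic $e$ of the $K$-theory of the orbit space satisfies $e(Z)=e(Z')-e(Z'')$, and $e(Z)=1$ in rank $0$. The sum $\sum_F(-1)^{|F|}$ satisfies the same recursion, as one sees by separating the families that contain $\gamma$ from the others.
\end{proof}

\section{The $K$-groups for $X/T$}\label{sec:groups}
The Schubert cells make $X=G/G_J$ a paved space. The base point gives a splitting $\cC(X)=\cC(\pt)\oplus\widetilde\cC(X)$ compatible with $\psi$. The cohomology of $\cC(\pt)$ is $\ZZ$, in degree $0$. We proceed in three steps.
\begin{enumerate}
\item In Proposition~\ref{prop:spectral} we obtain a spectral sequence from $H^*_\infty(X)$ to the $K$-theory of $X/T$.
\item In Lemma~\ref{lem:nilpotent} we show that $\psi$ is nilpotent on the cohomology attached to a certain line bundle over $(G/T)_{r-1}$.
\item In Proposition~\ref{prop:vanishing} we deduce that all Demazure operators fix the classes of degree less than $r$ that survive $\psi$. This forces them to be constant.
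\end{enumerate}

\begin{proposition}\label{prop:spectral}
The $\Lambda$-modules $H^s_\infty(X)$ are finitely generated. They form the second page of a spectral sequence converging to $K^*(X/T)\otimes\Lambda$, in which $H_\infty^s(X)$ contributes to the degree $s$ modulo $2$.
\end{proposition}
\begin{proof}
Take the spectral sequence of the filtration \eqref{eq:filtration}. The space $U_s=X_s\setminus X_{s-1}$ is paved and pure of rank $s$. By Proposition~\ref{prop:compare} and Lemma~\ref{lem:boundary}, the first page is the complex
\[
H^0_\infty(U_0)\to H^1_\infty(U_1)\to\dots\to H^r_\infty(U_r)
\]
formed by the connecting homomorphisms. Its terms are finitely generated. Since $\cC_\infty(U_s)$ has cohomology only in degree $s$, this complex computes $H^*_\infty(X)$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Let $p$ be a prime not dividing $m$, and let $s<r$. By Proposition~\ref{prop:vanishing} below we have $H^s(\widetilde\cC_\infty(X)\otimes\FF_p)=0$. The complex $\widetilde\cC_\infty(X)$ is torsion-free. So the universal coefficient sequence shows that $H^s(\widetilde\cC_\infty(X))$ is $p$-divisible and that $H^{s+1}(\widetilde\cC_\infty(X))$ has no $p$-torsion.

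These modules are finitely generated, and $p$ was any prime that is not invertible in $\Lambda$. Hence $H^0_\infty(X)=\Lambda$, the module $H^r_\infty(X)$ is free, and all other $H^s_\infty(X)$ vanish.

The generator of $H_\infty^0(X)$ comes from a point and therefore survives in the spectral sequence of Proposition~\ref{prop:spectral}. It follows that
\[
\tK^{r}(X/T)\otimes\Lambda\cong H^r_\infty(X),\qquad\tK^{r+1}(X/T)\otimes\Lambda=0.
\]
The rank is $b(X)$, by summing the Euler characteristics from Proposition~\ref{prop:compare} over the cells other than $X_0$.

In type $A$ we have $H^r_\infty(X)=H^r(\cC(X))$. This is the quotient of $K^0_T(X)$ by the sum of the $K^0_\sigma(X)$ over the rays $\sigma$ of $\Sigma$. The rays are spanned by the indicator vectors of the sets $\emptyset\neq I\subsetneq\{1,\dots,n\}$. By Lemma~\ref{lem:complex}(2) the corresponding subgroups are the $K_I(X)$.
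\end{proof}

For the two remaining statements put $Y=(G/T)_{r-1}$. We say that a root has \emph{full support} if it involves every simple root. A dominant root has full support because $G$ is simple. So every root is $W$-conjugate to a root of full support.

The total space of $L_\beta$, and that of its restriction to $Y$, is paved by the cells $V_w\oplus\CC_{w\beta}$.

\begin{lemma}\label{lem:nilpotent}
If $\beta$ is a positive root of full support and $p$ is a prime, then $\psi$ is nilpotent on $H^*(\cC(L_\beta|_Y)\otimes\FF_p)$.
\end{lemma}
\begin{proof}
By \eqref{eq:ses} it suffices to show that $\psi$ is zero on the cohomology for each cell $V=V_w\oplus\CC_{w\beta}$ over $Y$. Some simple root $\alpha_j$ does not occur in $w$. Then the weights of $V_w$ have $\alpha_j$-coefficient $0$, while $w\beta$ has the same $\alpha_j$-coefficient $c\geq1$ as $\beta$. The kernels of $\beta$ and of the $\alpha_i$ with $i\neq j$ intersect in an admissible group of order $c$. Hence $c$ divides $m$.

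By Lemma~\ref{lem:complex}(1), the cohomology of $\cC(V)\otimes\FF_p$ lies in summands indexed by characters whose $\alpha_j$-coefficient is strictly between $-c$ and $0$. By \eqref{eq:adams}, the image of $\psi$ lies in summands for which this coefficient is divisible by $c$. So $\psi$ induces zero on cohomology.
\end{proof}

In type $A$ we have $c=1$, and the proof shows that $\cC(L_\beta|_Y)$ is acyclic.

\begin{proposition}\label{prop:vanishing}
For every prime $p$ and every $s<r$, a power of $\psi$ annihilates $H^s(\widetilde\cC(X)\otimes\FF_p)$.
\end{proposition}
\begin{proof}
We first show that the Demazure operators act on $\cC(G/T)$. Let $Z$ be $G/T$ or $Y$. By the Thom isomorphism, restriction to the zero section identifies $K^0_T(L_\beta|_Z)$ with the ideal $(1-\ell_\beta)K^0_T(Z)$. By Lemma~\ref{lem:complex}(2) it identifies $K^0_\sigma(L_\beta|_Z)$ with the intersection of this ideal with $K^0_\sigma(Z)$.

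Hence \eqref{eq:demazure} shows that $1-s_\beta$ defines a chain map
\[
\delta\colon\cC(G/T)\to\cC(L_\beta).
\]
It commutes with $\psi$, since $s_\beta$ is induced by an equivariant homeomorphism. By Lemma~\ref{lem:ring}(2), division by $1-\ell_\beta^{-1}$ defines chain maps
\[
q\colon\cC(L_\beta|_Z)\to\cC(Z),
\]
which commute with restriction from $G/T$ to $Y$. Thus $D_\beta=1-q\delta$ is an endomorphism of $\cC(G/T)$.

In particular, $D_J$ is a projector from $\cC(G/T)$ onto the subcomplex $\cC(X)$. The inclusion of this direct summand commutes with $\psi$ and respects the base points. So we may assume $X=G/T$.

From now on all complexes are tensored with $\FF_p$. By Lemma~\ref{lem:nilpotent} there is an $N$ such that $\psi^N$ kills $H^*(\cC(L_\beta|_Y))$ for every positive root $\beta$ of full support. Consider a class $f=\psi^Nf'$ in $H^s(\cC(X))$. For such a root we have
\[
(f-D_\beta f)|_Y=q\bigl(\psi^N((\delta f')|_Y)\bigr)=0.
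\]
The complement $X\setminus Y$ is pure of rank $r$, so its complex has no cohomology in degree $s$. By \eqref{eq:ses}, the restriction $H^s(\cC(X))\to H^s(\cC(Y))$ is injective. Hence $D_\beta f=f$.

The image of $\psi^N$ is stable under $W$. Applying the above to $u^{-1}f$ gives $D_{u\beta}f=f$ for all $u\in W$. So every Demazure operator fixes $f$, and so does their composition along a reduced word for the longest element of $W$. This composition maps $\cC(X)$ into $\cC(\pt)$. Therefore $f$ lies in the summand $H^s(\cC(\pt))$, as required.
\end{proof}

\section{The homology groups for $\Gr(2,\CC^5)/T$}\label{sec:gr25}
\begin{proof}[Proof of Corollary~\ref{cor:suess}]
The Schubert cells of $X=\Gr(2,\CC^5)$ are indexed by the partitions $(a,b)$ with $3\geq a\geq b\geq0$. Up to sign, the weights of a cell are the $x_i-y_j$ for the boxes $(i,j)$ of its diagram. Here $x_1,x_2,y_1,y_2,y_3$ are the standard characters in a suitable order.

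If a box is alone in its row or in its column, its weight is not in the span of the others. The orbit space of the cell is then a product with $[0,\infty)$ and has no cohomology with compact supports. This leaves the partitions $(0,0)$, $(2,2)$ and $(3,3)$.

For the partition $(k,k)$, apply the map $(z,z')\mapsto(|z|^2-|z'|^2,z\bar z')$ to each column. This identifies the orbit space of the cell with $\RR^k\times(\CC^k/S^1)$. Its one-point compactification is homotopy equivalent to $\Sigma^{k+1}\PP^{k-1}$.

Let $X'$ be the complement of the open cell. By the above, the reduced cohomology of $X'/T$ is $\ZZ$, concentrated in degree $5$, and $(X/T)/(X'/T)\simeq\Sigma^4\PP^2$. Hence $\tK^0(X'/T)=0$ and $\tK^1(X'/T)=\ZZ u$, where $\ch(u)$ generates $H^5(X'/T)$. Moreover,
\[
\tK^0(\Sigma^4\PP^2)\cong\tK^0(\PP^2)=\ZZ\mu\oplus\ZZ\mu^2,\qquad\ch(\mu)=x+x^2/2,
\]
with $x$ a generator of $H^2(\PP^2)\cong H^6(\Sigma^4\PP^2)$.

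The boundary map in cohomology sends $\ch(u)$ to $d\cdot x$ for some integer $d$. The boundary map in $K$-theory therefore satisfies
\[
\partial u=d\mu-\tfrac d2\mu^2,
\]
and in particular $d$ is even. The kernel of $\partial$ is $\tK^1(X/T)$ and its cokernel is $\tK^0(X/T)$. The kernel vanishes and the cokernel is free if and only if $d=\pm2$. By Theorem~\ref{thm:main} this is the case.

Hence the non-trivial reduced cohomology groups of $X/T$ are $H^6\cong\ZZ/2\ZZ$ and $H^8\cong\ZZ$. The universal coefficient theorem gives the claim.
\end{proof}

\end{document}
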